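\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,array}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\gl}{\mathcal{L}}
\newcommand{\gr}{\mathcal{R}}
\newcommand{\gh}{\mathcal{H}}
\newcommand{\gd}{\mathcal{D}}
\newcommand{\gj}{\mathcal{J}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\title{On Local Residual Finiteness of Semigroup Varieties\\
with Respect to Divisibility, Ideals and Green's Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A variety of semigroups is locally residually finite with respect to a predicate if, in each finitely generated member, every failure of the predicate can be seen in a finite quotient. Such varieties are known for the predicate of equality, and Kublanovsky has asked for their description for the other standard predicates. We describe them for one- and two-sided divisibility, for membership of one- and two-sided ideals, for membership of maximal subgroups, and for each of the five Green's relations. The varieties need not be finitely based. The answers are collected in Table~\ref{table1}.
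\end{abstract}

\section{Introduction}
\label{sec1}

An algebraic structure is \emph{residually finite with respect to a predicate} if, whenever the predicate fails for some of its elements, it still fails in a suitable finite quotient. The notion goes back to Malcev \cite{Malcev}, who used it to solve decision problems. Equality gives ordinary residual finiteness. For semigroups, the other standard choices are divisibility, Green's relations, and membership of ideals or of subgroups.

The varieties in which \emph{every} semigroup is residually finite were found by Golubov and Sapir \cite{GolubovSapir}, McKenzie \cite{McKenzie} and Kublanovsky \cite{Kublanovsky}, and the last of these papers deals with other predicates as well. The requirement is very restrictive. It excludes the variety of commutative semigroups, for instance, although finitely generated commutative semigroups are residually finite. This suggests imposing it only on the finitely generated members, in which case the variety is said to have the property \emph{locally}. The locally residually finite varieties were described by Sapir; see \cite{KharlampovichSapir} and \cite[Section~2]{Notebook}. The corresponding question for the other predicates is posed by Kublanovsky as Problem~2.2 in the 2026 collection \cite{Notebook}.

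In this paper we answer that question for the predicates named in the discussion of it in \cite{Notebook}, and for all of Green's relations. Thus we treat:
\begin{itemize}
\item[--] right, left and two-sided divisibility;
\item[--] membership of right, left and two-sided ideals;
\item[--] membership of maximal subgroups;
\item[--] the relations $\gr$, $\gl$, $\gh$, $\gd$ and $\gj$.
\end{itemize}
Membership of arbitrary subgroups and subsemigroups is covered by Remark~\ref{rem:last}.

Our method comes from Gray and Ru\v{s}kuc \cite{GR}, who study the finite quotients of a single monoid through its actions on $\gr$- and $\gl$-classes. We borrow three ideas from them. Actions on finitely many Green's classes provide finite quotients \cite[Theorems 4.1 and 7.2]{GR}. A group can act on Green's classes in a way that no finite quotient records \cite[Proposition 3.5]{GR}. And a monogenic semigroup that shifts a copy of $\Z$ creates Green's relations in finite quotients which are absent from the semigroup itself \cite[Example 3.4]{GR}. We show that, once ideals are separable throughout a variety, the last two phenomena are the only obstructions to separating $\gr$- and $\gl$-classes.

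To state the answer, let
\[
P=\{e,a,0\},\qquad e^2=e,\quad ea=a,\quad\text{all other products }0,
\]
and let $Q$ be the left-right dual of $P$. Call a variety \emph{admissible} if all its nil semigroups are locally finite and it does not contain both $P$ and $Q$. We prove that a variety has a property from Table~\ref{table1} locally if and only if either it is locally finite, or it is admissible and contains none of the semigroups listed against that property. These semigroups are defined in Section~\ref{sec2}, and the left-handed properties are obtained by duality.

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|>{\raggedright\arraybackslash}p{54mm}|>{\centering\arraybackslash}p{38mm}|>{\centering\arraybackslash}p{40mm}|}
\hline
& Separability of
& Non-periodic varieties (Thms \ref{thm:np}, \ref{thm:D})
& Periodic, not locally finite varieties (Thm \ref{thm:per})\\
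\hline\hline
1 & elements (residual finiteness) & none & property never holds\\ \hline
2 & ideals; $\leq_\gj$; $\gj$ & none & $C$, $P\times G_r$, $Q\times G_l$\\ \hline
3 & $\gd$ & $P^1\times R_2$, $P^1\times K_p$, $Q^1\times L_2$, $Q^1\times K_p$ & $C$, $P\times G_r$, $Q\times G_l$\\ \hline
4 & maximal subgroups & none & $C$, $G_r$, $G_l$\\ \hline
5 & points of the action on $\gr$-classes & none & $C$, $P$, $G_l$\\ \hline
6 & finitely generated right ideals; $\leq_\gr$; $\gr$ & $P^1$ & $C$, $P$, $G_l$\\ \hline
7 & right ideals & $P$ & $C$, $P$, $G_l$\\ \hline
8 & $\gh$ & $P^1$, $Q^1$ & $C$, $P$, $Q$, $G_r$, $G_l$\\ \hline
\end{tabular}
\caption{The semigroups that an admissible variety must omit. Here $p$ ranges over the primes and $G$ over the infinite finitely generated groups. Properties in the same row hold locally in the same varieties.}
\label{table1}
\end{table}

Row~1 is the known case, and we claim no novelty for it. The semigroups $P$ and $Q$, the condition on nil semigroups, and the use of recurrent words are all familiar from \cite{GolubovSapir,Sapir,KharlampovichSapir}. We need more than residual finiteness from these ingredients, so we prove what we use.

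We will consider in turn:
\begin{itemize}
\item[--] arbitrary varieties (Section~\ref{sec3});
\item[--] non-periodic varieties (Sections~\ref{sec4} and~\ref{sec6});
\item[--] periodic varieties (Section~\ref{sec7}).
\end{itemize}
Section~\ref{sec5} supplies an auxiliary result on actions.

\section{Preliminaries}
\label{sec2}

We refer to \cite{Howie} for basic semigroup theory, and write $S^1$ for $S$ with a new identity adjoined. The divisibility relations are
\[
s\leq_\gr t \Leftrightarrow s\in tS^1,\qquad
s\leq_\gl t \Leftrightarrow s\in S^1t,\qquad
s\leq_\gj t \Leftrightarrow s\in S^1tS^1 .
\]
The associated equivalences are $\gr$, $\gl$ and $\gj$, while $\gh=\gr\cap\gl$ and $\gd=\gr\circ\gl$. A periodic semigroup has $\gd=\gj$ and is \emph{stable}: $st\,\gj\, s$ implies $st\,\gr\, s$, and $st\,\gj\, t$ implies $st\,\gl\, t$. A semigroup with zero is \emph{nil} if every element has a power equal to $0$.

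By a \emph{finite quotient} of $S$ we mean a homomorphism $\phi$ from $S$ onto a finite semigroup. We use the following terminology.
\begin{itemize}
\item[--] A subset $U$ of $S$ is \emph{separable} if for each $s\notin U$ there is a finite quotient with $\phi(s)\notin\phi(U)$. These are the closed sets of the profinite topology, so finite unions and intersections of separable sets are separable.
\item[--] If $\pi$ is a divisibility relation or a Green's relation, then $S$ is \emph{$\pi$-separable} if any two elements that are not $\pi$-related in $S$ have images that are not $\pi$-related in some finite quotient.
\item[--] The \emph{maximal subgroups of $S$ are separable} if, for each idempotent $e$ and each $s$ outside the $\gh$-class of $e$, some finite quotient has $\phi(s)$ outside the $\gh$-class of $\phi(e)$.
\item[--] An action is \emph{residually finite} if any two distinct points can be separated by a homomorphism to a finite action. Row~5 of Table~\ref{table1} asks this of the left action of $S$ on $S/\gr$. Equivalently, $\gr$ is an intersection of left congruences of finite index.
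\end{itemize}
A left congruence $\rho$ of finite index contains a congruence of finite index, namely the kernel of the action of $S$ on $S/\rho\cup\{1\}$.

\begin{lemma}
\label{lem:basic}
Let $S$ be a semigroup.
\begin{enumerate}
\item[\textup{(i)}] Each of the following implies the next: $S$ has finitely many $\gr$-classes; all right ideals are separable; all finitely generated right ideals are separable; $S$ is $\leq_\gr$-separable; $S$ is $\gr$-separable; the action on $S/\gr$ is residually finite.
\item[\textup{(ii)}] If all ideals are separable then $S$ is $\leq_\gj$-separable, and this implies that $S$ is $\gj$-separable.
\item[\textup{(iii)}] If $S$ is $\gr$- and $\gl$-separable then it is $\gh$-separable.
\item[\textup{(iv)}] If $S$ has a zero and has any property from Table~\ref{table1}, then $\{0\}$ is separable.
\end{enumerate}
\end{lemma}

\begin{proof}
If there are finitely many $\gr$-classes, the left action of $S$ on $S^1/\gr$ gives a finite quotient in which $\phi(s)=\phi(t)$ implies $s\,\gr\, t$. This quotient separates every right ideal from its complement. For the last implication in (i), note that the preimage of $\gr$ under a finite quotient is a left congruence of finite index containing $\gr$. For (iv), note that $\{0\}$ is an ideal, a maximal subgroup, and a class of every Green's relation. The other assertions follow directly from the definitions.
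\end{proof}

Besides $P$ and $Q$, the following semigroups occur in Table~\ref{table1}.
\begin{itemize}
\item[--] $C=\{1,a,0\}$ is the monoid with $a^2=0$.
\item[--] $R_2=\{r_1,r_2\}$ is a right zero semigroup, and $L_2$ is its dual.
\item[--] $K_p=\{g^i\}\cup\{g^icg^j\}\cup\{0\}$, with $i,j\in\Z/p\Z$, is the monoid of order $p+p^2+1$ in which $g$ generates the group of units and any product of two non-units is $0$.
\item[--] For a group $G$, the monoid $G_r=G\cup\{r_g:g\in G\}$ has multiplication $r_gh=r_{gh}$ and $hr_g=r_hr_g=r_g$. Its dual is $G_l=G\cup\{l_g:g\in G\}$, in which $hl_g=l_{hg}$ and $l_gh=l_gl_h=l_g$.
\end{itemize}
We denote the elements of $Q$ by $e,a,0$ as well, so that $ae=a$ and $ea=0$ in $Q$.

A variety is \emph{periodic} if it satisfies $x^n=x^{2n}$ for some $n\geq1$. Every identity of a non-periodic variety is \emph{balanced}, meaning that each variable occurs equally often on the two sides. Hence a non-periodic variety contains all commutative semigroups, and in particular $\Z$.

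We will use Dickson's lemma, that upward closed subsets of $\N^r$ satisfy the ascending chain condition, and the following four results.

\begin{theorem}[Malcev \cite{Malcev}]
\label{thm:malcev}
Every finitely generated commutative semigroup is residually finite.
\end{theorem}

\begin{theorem}[Zelmanov \cite{Zelmanov1,Zelmanov2}]
\label{thm:zelmanov}
Every finitely generated, residually finite group of finite exponent is finite.
\end{theorem}

\begin{theorem}[Brown \cite{Brown}]
\label{thm:brown}
Let $\phi$ be a homomorphism from $S$ onto a locally finite semigroup. If the preimage of every idempotent is locally finite, then so is $S$.
\end{theorem}

\begin{theorem}[Furstenberg; see \cite{SapirBook}]
\label{thm:recurrent}
Let $\mathcal W$ be an infinite set of words over a finite alphabet which is closed under taking factors. Then there is a right-infinite word $W$ such that every finite factor of $W$ belongs to $\mathcal W$ and occurs infinitely often in $W$.
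\end{theorem}

\section{General Varieties}
\label{sec3}

Say that a variety $\V$ \emph{separates zero} if $\{0\}$ is separable in every finitely generated member of $\V$ that has a zero. By Lemma~\ref{lem:basic}(iv), this is necessary for $\V$ to have any of our properties locally. We begin by asking what this weakest condition already implies. The following counting argument is our source of counterexamples.

\begin{lemma}
\label{lem:collapse}
Let $S\in\V$ be generated by a finite set $X$. Let $I$ be an ideal of $S$, and let $Y_i$ $(i\in\N)$ be pairwise disjoint non-empty subsets of $S\setminus I$. Suppose that, for each $x\in X$, either $xY_i\subseteq Y_i$ for all $i$ or $xY_i\subseteq I$ for all $i$. Suppose also that the dual condition holds for the sets $Y_ix$. Then $\V$ does not separate zero.
\end{lemma}

\begin{proof}
For a non-empty set $A\subseteq\N$, let $\rho_A$ be the equivalence whose classes are
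\[
\bigcup_{i\in A}Y_i,\qquad I\cup\bigcup_{i\notin A}Y_i,
\]
and singletons. By hypothesis $\rho_A$ is a congruence, and the second class is the zero of $S/\rho_A$. If this zero is separable, then $S$ has a finite quotient $\phi$ and an element $t\in\phi(S)$ with $A=\{i:\phi(Y_i)=\{t\}\}$. As $S$ is finitely generated, there are only countably many pairs $(\phi,t)$ up to isomorphism. But there are uncountably many sets $A$.
\end{proof}

\begin{proposition}
\label{prop:PQ}
If $\V$ separates zero and contains both $P$ and $Q$, then $\V$ is locally finite.
\end{proposition}

\begin{proof}
Suppose that $T\in\V$ is infinite and generated by a finite set $X$. Let $S$ be the subsemigroup of $T\times P\times Q$ generated by $X\times P\times Q$. For $k\geq2$ and $x_1,\dots,x_k\in X$, it contains
\[
(x_1,e,a)(x_2,e,e)\cdots(x_{k-1},e,e)(x_k,a,e)=(x_1\cdots x_k,a,a).
\]
So $S$ has infinitely many elements of the form $(t,a,a)$. Take these as singleton sets $Y_i$, and let $I$ consist of the elements of $S$ whose second or third coordinate is $0$. Since $aP=\{0\}$ in $P$ and $Qa=\{0\}$ in $Q$, Lemma~\ref{lem:collapse} applies and gives a contradiction.
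\end{proof}

\begin{proposition}
\label{prop:nil}
If $\V$ separates zero, then all nil semigroups in $\V$ are locally finite.
\end{proposition}

\begin{proof}
Suppose that $T\in\V$ is an infinite nil semigroup generated by a finite set $X$.

We first show that $T^k\neq T^{k+1}$ for all $k$. Assume that $T^k=T^{k+1}$. As $T$ is infinite, some word of length $k$ is non-zero. Every non-zero word $t$ of length $k$ equals a longer word, so $t=t'c$ with $t'$ a non-zero word of length $k$ and $c\in T$. There are finitely many words of length $k$, so repeating this step gives a non-zero $t''$ with $t''=t''d$ for some $d\in T$. Then $t''=t''d^m=0$ for large $m$, a contradiction.

Call a word of length $k$ \emph{good} if its value does not lie in $T^{k+1}$. There are good words of every length, and factors of good words are good. A good word is non-zero and is not equal in $T$ to any longer word. By Theorem~\ref{thm:recurrent} there is an infinite word $W$ all of whose factors are good and occur infinitely often.

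Let $F$ be the free semigroup of $\V$ on $X\cup\{y,z\}$, where $y,z$ are new letters. Let $Y$ be the set of elements $ywz\in F$ with $w$ a non-empty factor of $W$. If $Y$ were finite, then substituting letters of $X$ for $y$ and $z$ would show that the factors of $W$ take only finitely many values in $T$. This is impossible, since good words of different lengths have different values. So $Y$ is infinite.

We claim that $Y$ is disjoint from the ideal $I=FYF^1\cup F^1YF$. Otherwise $\V$ satisfies an identity
\begin{equation}
\label{eq:ywz}
ywz=u\,yw'z\,v,
\end{equation}
where $w,w'$ are factors of $W$ and $uv$ is a non-empty word over $X\cup\{y,z\}$. Suppose that $y$ occurs in $uv$. Choose a factor $y_0wz_0$ of $W$ with $z_0$ a letter and $|y_0|>|w|+1$. Then \eqref{eq:ywz} makes this good word equal in $T$ to a longer word, which is impossible. In the same way $z$ does not occur in $uv$, and so $u$ and $v$ are words over $X$.

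For every $k$, the word $W$ has a factor $y_0wy_1w\cdots wy_k$ with all $y_i$ non-empty. Applying \eqref{eq:ywz} $k$ times gives
\[
y_0wy_1w\cdots wy_k=u^k\,y_0w'y_1w'\cdots w'y_k\,v^k
\]
in $T$. For large $k$ the right hand side is $0$, whereas the left hand side is good. This proves the claim.

Lemma~\ref{lem:collapse}, applied to $F$, $I$ and the singleton subsets of $Y$, now shows that $\V$ does not separate zero.
\end{proof}

Combining the two propositions with Lemma~\ref{lem:basic}(iv), we obtain:

\begin{theorem}
\label{thm:adm}
A variety which has any property from Table~\ref{table1} locally is either locally finite or admissible.
\end{theorem}

Locally finite varieties have all the properties locally, so from now on only admissible varieties concern us. The condition on nil semigroups will be used in the following form.

\begin{lemma}
\label{lem:long}
Let $\V$ be admissible, let $S\in\V$ be generated by a finite set $X$, and let $I$ be an ideal containing a power of every element of $S$. Then there is $N$ such that every word of length $N$ over $X$ represents an element of $I$.
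\end{lemma}

\begin{proof}
The Rees quotient $S/I$ is a finitely generated nil semigroup in $\V$. Hence it is finite, and therefore nilpotent.
\end{proof}

\section{Non-periodic Varieties}
\label{sec4}

Here we translate the absence of small semigroups into identities, and show what goes wrong when these semigroups are present.

\begin{lemma}
\label{lem:ids}
Let $\V$ be a non-periodic variety.
\begin{enumerate}
\item[\textup{(i)}] If $Q\notin\V$, then for some $n\geq1$ the variety $\V$ satisfies
\begin{equation}
\label{eq:left}
x^nyx^n=yx^{2n}.
\end{equation}
\item[\textup{(ii)}] If $Q,P^1\notin\V$, then $n$ can be chosen so that $\V$ also satisfies
\begin{equation}
\label{eq:perm}
x^nyz^n=yx^nz^n.
\end{equation}
\item[\textup{(iii)}] If $K_p\notin\V$ for every prime $p$, then for some $m\geq 1$ the variety $\V$ satisfies
\begin{equation}
\label{eq:unit}
x^{m+1}yx^m=x^myx^{m+1}.
\end{equation}
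\end{enumerate}
\end{lemma}

\begin{proof}
Consider an identity of $\V$ that fails under some substitution into $Q$, $P^1$ or $K_p$. The identity is balanced, so no variable is sent to $0$. Call the elements $a$ and $g^icg^j$ \emph{marked}. The unmarked non-zero elements commute, and a product with two marked factors is $0$. Hence exactly one variable $y$ is sent to a marked element, and it occurs exactly once on each side.

(i) For a failure in $Q$, the variable $y$ comes first on one side but not on the other. Replacing all other variables by $x$ gives $yx^{i+j}=x^iyx^j$ with $i\geq1$. Iterating this gives \eqref{eq:left} for any multiple $n$ of $i$ with $n\geq \max(j,1)$.

(ii) Take $n$ as in (i). For a failure in $P^1$, some variable sent to $e$ lies to the right of $y$ on one side, and no such variable does so on the other. Replace the variables sent to $e$ by $\xi=x^n$, replace those sent to $1$ by $\zeta=z^n$, and multiply both sides on the right by $\zeta$. By \eqref{eq:left}, all occurrences of $\xi$ in a word may be moved to the position of the last one, and the same holds for $\zeta$. Doing this on both sides gives
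\[
\xi^\alpha y\zeta^\beta=y\xi^\alpha\zeta^\beta\qquad(\alpha,\beta\geq1).
\]
Substituting $x^\beta$ for $x$ and $z^\alpha$ for $z$ yields \eqref{eq:perm} with $n\alpha\beta$ in place of $n$. Identity \eqref{eq:left} holds for this exponent too.

(iii) Let $\Delta$ be the set of integers $d$ such that $\V$ satisfies $x^{m+d}yx^m=x^myx^{m+d}$ for all large $m$. This is a subgroup of $\Z$. For a failure in $K_p$, replace each variable sent to $g^k$, where $1\leq k\leq p$, by $x^k$. We get a balanced identity $x^iyx^j=x^{i'}yx^{j'}$ with $i\not\equiv i'\pmod p$. Hence $\Delta\not\subseteq p\Z$. As this holds for all primes $p$, we have $1\in\Delta$.
\end{proof}

The next three examples belong to any non-periodic variety containing their finite direct factors. The first adapts \cite[Example 3.4]{GR}.

\begin{example}
\label{ex:P1}
Let $S\leq P^1\times\Z$ be generated by $x=(e,1)$, $z=(1,-1)$ and $y=(a,0)$, and put $y'=xy=(a,1)$. Then $zy'=y'z=y$, so $y\,\gl\, y'$. An element of $yS^1$ either has first coordinate $0$ or has the form $(a,-k)$ with $k\geq0$. So $y$ and $y'$ are not $\gr$-related.

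Let $\phi$ be a finite quotient, and choose $m\geq1$ with $\phi(z^m)=\phi(z^{2m})$. Since $y'=x^{m+1}yz^m$, we have
\[
\phi(y')=\phi(y'z^m)=\phi(yz^{m-1}).
\]
Together with $y=y'z$, this gives $\phi(y)\,\gr\,\phi(y')$. Therefore $S$ is neither $\gr$- nor $\gh$-separable.
\end{example}

\begin{example}
\label{ex:P}
The semigroup $P\times\Z$ is generated by $(e,1)$, $(e,-1)$ and $(a,0)$. Its subset $\{(a,k):k\neq0\}\cup(\{0\}\times\Z)$ is a right ideal. Every finite quotient identifies $(e,0)$ with some $(e,k)$, $k\neq0$, and hence identifies $(a,0)$ with $(a,k)$. So this right ideal is not separable.
\end{example}

\begin{example}
\label{ex:D}
Let $S\leq P^1\times\Z\times R_2$ be generated by
\[
x=(e,1,r_1),\quad y=(a,0,r_1),\quad z=(1,-1,r_2),\quad z'=(1,-1,r_1).
\]
Then $x^2yzz'=y$, so $y\,\gj\, yz$. As in Example~\ref{ex:P1}, the $\gr$-class of $y$ is $\{y\}$. Left multiplication preserves the third coordinate, so $y$ and $yz$ are not $\gl$-related. Hence they are not $\gd$-related. But $\gd=\gj$ in every finite quotient, and so $S$ is not $\gd$-separable.

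The same happens in the subsemigroup of $P^1\times\Z\times K_p$ generated by
\[
x=(e,1,1),\quad y=(a,0,c),\quad z=(1,-1,g).
\]
Here $x^pyz^p=y$, and the $\gr$-class of $y$ is again $\{y\}$. The third coordinate of a left multiple of $y$ is $0$ or $g^ic$, whereas that of $yz$ is $cg$.
\end{example}

\section{Intermezzo: Actions of Nearly Commutative Monoids}
\label{sec5}

To show that there are no further obstructions, we extend Theorem~\ref{thm:malcev} to certain non-commutative actions.

First let $A$ be a finitely generated action of a finitely generated commutative monoid $M$. Then $M\cup A\cup\{0\}$ is a finitely generated commutative semigroup, where $M$ acts on $A$ from both sides and $AA=\{0\}$. By Theorem~\ref{thm:malcev}, the action $A$ is residually finite.

\begin{proposition}
\label{prop:acts}
Let $M$ be a monoid generated by a finite set $B$ such that
\begin{equation}
\label{eq:gather}
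bmb=mb^2\qquad(b\in B,\ m\in M).
\end{equation}
Then every finitely generated left action $A$ of $M$ is residually finite.
\end{proposition}

\begin{proof}
By \eqref{eq:gather}, all occurrences of a letter in a word over $B$ can be gathered at its last occurrence. So every element of $M$ has the form
\begin{equation}
\label{eq:nf}
b_1^{\alpha_1}\cdots b_r^{\alpha_r}\qquad(r\geq0,\ \alpha_i\geq1,\ b_1,\dots,b_r\in B\text{ distinct}).
\end{equation}
Multiplying \eqref{eq:nf} on the left by $b_i$ increases $\alpha_i$ by one. Thus $A$ is a finite union of sets parametrised by exponent vectors, and a subaction determines an upward closed set of exponents in each of them. By Dickson's lemma, $A$ satisfies the ascending chain condition on subactions.

For $b\in B$, let $A_b$ be the subaction $MbA$. From \eqref{eq:gather} we get
\begin{equation}
\label{eq:central}
bms=mbs\qquad(m\in M,\ s\in A_b).
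\end{equation}
Define the \emph{type} of $s\in A$ to be $\tau(s)=\{b\in B:s\in A_b\}$, and note that $\tau(ms)\supseteq\tau(s)$. For $b,c\in B$, the sets $\{s\in A_b:b^ls\in A_c\}$ are subactions by \eqref{eq:central}, and they increase with $l$. So there is $l_0$ such that
\begin{equation}
\label{eq:type}
\tau(b^ls)=\tau(b^{l_0}s)\qquad(b\in B,\ s\in A_b,\ l\geq l_0).
\end{equation}

For $l\geq l_0$ and $k\geq1$, let $\theta_{l,k}$ be the equivalence on $A$ generated by the pairs
\[
(b^ls,\,b^{l+k}s)\qquad(b\in B,\ s\in A_b).
\]
By \eqref{eq:central} it is a congruence of the action. It has finite index, since modulo $\theta_{l,k}$ any exponent in \eqref{eq:nf} exceeding $l+k$ can be lowered by $k$. By \eqref{eq:type}, related points have the same type. It remains to separate distinct points $s_1,s_2$ of the same type $\Gamma$.

Let $A_\Gamma$ be the set of points of type $\Gamma$. For $b\in\Gamma$ and $s\in A_\Gamma$, put $b\cdot s=bs$ if $bs\in A_\Gamma$, and $b\cdot s=0$ otherwise. By \eqref{eq:central}, this defines an action of the free commutative monoid on $\Gamma$ on the set $A_\Gamma\cup\{0\}$.

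This action is finitely generated. Indeed, the subaction $\{s:\tau(s)\supseteq\Gamma\}$ of $A$ has a finite generating set. If $t$ is one of these generators and $w$ is a word over $B$ with $wt\in A_\Gamma$, then $t\in A_\Gamma$ and every letter of $w$ belongs to $\Gamma$.

By the commutative case, there is a homomorphism $\psi$ from $A_\Gamma\cup\{0\}$ to a finite action with $\psi(s_1)\neq\psi(s_2)$. Choose $j,k\geq1$ such that $b^j$ and $b^{j+k}$ act identically on this finite action for every $b\in\Gamma$. By \eqref{eq:type}, a generating pair of $\theta_{l_0+j,k}$ whose entries have type $\Gamma$ can be written as $(b^j\cdot s',b^{j+k}\cdot s')$, with $b\in\Gamma$ and $s'=b^{l_0}s\in A_\Gamma$. Its two entries therefore have the same image under $\psi$. Hence $\theta_{l_0+j,k}$ separates $s_1$ from $s_2$.
\end{proof}

\section{Non-periodic Varieties (continued)}
\label{sec6}

We now apply Proposition~\ref{prop:acts} to the action on $S$ of a suitable set of its powers.

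\begin{proposition}
\label{prop:main}
Let $\V$ be an admissible non-periodic variety satisfying \eqref{eq:left}, and let $S\in\V$ be finitely generated. Then there is a finite set $B$ of $n$th powers in $S$ with the following properties.
\begin{enumerate}
\item[\textup{(i)}] The set $S\setminus S^1BS^1$ is finite.
\item[\textup{(ii)}] Let $\kappa$ be an equivalence on $S$ compatible with left multiplication by the elements of $B$, and let $(s,t)\notin\kappa$. Then $S$ has a congruence $\theta$ of finite index such that $(s,t)\notin\kappa\vee\theta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X$ be a finite generating set of $S$, and let $F$ be the free semigroup of $\V$ on $X$. Apply Lemma~\ref{lem:long} to the ideal of $F$ generated by all $2n$th powers. We obtain $N$ and a finite set $B$ of $n$th powers such that every word of length $N$ equals $pb^2q$ in $F$, for some $b\in B$ and $p,q\in F^1$. We also write $B$ for the image of this set in $S$. Then (i) is immediate.

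By \eqref{eq:left} we have $pb^2q=b\cdot pbq$. The word $pbq$ has length less than $N$, because the identities of $\V$ are balanced. By induction on length, every word equals a possibly empty product of elements of $B$ followed by a word of length less than $N$. Consequently $S$ is finitely generated as a left action of the submonoid $M$ of $S^1$ generated by $B$. This monoid satisfies \eqref{eq:gather}.

Apply Proposition~\ref{prop:acts} to the action of $M$ on $S/\kappa$. We get an equivalence $\rho\supseteq\kappa$ of finite index, compatible with left multiplication by $M$, such that $(s,t)\notin\rho$. Choose $j,k\geq1$ such that $b^j$ and $b^{j+k}$ act identically on $S/\rho$ for all $b\in B$. Let $\theta$ be the congruence on $S$ generated by the pairs $(b^{j+1},b^{j+k+1})$, $b\in B$.

Every element of $S$ is a product \eqref{eq:nf} followed by a word of length less than $N$, so $\theta$ has finite index. For $p,q\in S^1$, identity \eqref{eq:left} gives
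\[
(pb^{j+1}q,\ pb^{j+k+1}q)=(b^j\cdot pbq,\ b^{j+k}\cdot pbq)\in\rho .
\]
Thus $\theta\subseteq\rho$. Hence $\kappa\vee\theta\subseteq\rho$, which proves (ii).
\end{proof}

\begin{corollary}
\label{cor:main}
Let $\V$ be an admissible non-periodic variety with $Q\notin\V$, and let $S\in\V$ be finitely generated.
\begin{enumerate}
\item[\textup{(i)}] Every class of every left congruence on $S$ is separable. In particular, $S$ is residually finite and its left ideals are separable.
\item[\textup{(ii)}] The action of $S$ on $S/\gr$ is residually finite.
\item[\textup{(iii)}] If $P^1\notin\V$, then the finitely generated right ideals of $S$ are separable.
\end{enumerate}
\end{corollary}

\begin{proof}
Choose $n$ by Lemma~\ref{lem:ids} and $B$ by Proposition~\ref{prop:main}. Part (ii) of that proposition shows that every class of every equivalence $\kappa$ as described there is separable. This gives (i). Taking $\kappa=\gr$ gives (ii), since $\gr\vee\theta$ is a left congruence of finite index.

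For (iii) we may assume \eqref{eq:perm}. Let $c\in S$ and put $I=S^1BS^1$. For $b,b'\in B$ and $p,q\in S^1$, we have
\[
b\cdot cpb'q=cp\,bb'q\in cI.
\]
So the equivalence whose classes are $cI$ and singletons is compatible with left multiplication by $B$. Hence $cI$ is separable. The right ideal $cS^1$ is the union of $cI$ and a finite set, so it is separable by (i). The same then holds for finite unions of principal right ideals.
\end{proof}

\begin{theorem}
\label{thm:np}
Let $\V$ be a non-periodic variety.
\begin{enumerate}
\item[\textup{(i)}] Each property in rows 1, 2, 4 and 5 of Table~\ref{table1} holds locally in $\V$ if and only if $\V$ is admissible.
\item[\textup{(ii)}] Each property in row 6 holds locally if and only if $\V$ is admissible and $P^1\notin\V$.
\item[\textup{(iii)}] Right ideals are locally separable if and only if $\V$ is admissible and $P\notin\V$.
\item[\textup{(iv)}] $\V$ is locally $\gh$-separable if and only if it is admissible and $P^1,Q^1\notin\V$.
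\end{enumerate}
\end{theorem}

\begin{proof}
($\Rightarrow$) This follows from Theorem~\ref{thm:adm}, Examples~\ref{ex:P1} and~\ref{ex:P}, and the dual of Example~\ref{ex:P1}.

($\Leftarrow$) Let $S\in\V$ be finitely generated. We use Lemma~\ref{lem:basic} throughout.

If $P\notin\V$, then the dual of Corollary~\ref{cor:main}(i) gives rows 1, 2, 5, 6 and 7. If $P\in\V$, then $Q\notin\V$. In this case Corollary~\ref{cor:main} gives rows 1, 2 and 5, and also row~6 when $P^1\notin\V$. Part (iv) follows from (ii) and its dual.

It remains to treat maximal subgroups. By symmetry we may assume that $Q\notin\V$. Let $e\in S$ be an idempotent, and suppose that $\phi(s)\,\gh\,\phi(e)$ in every finite quotient. Residual finiteness gives $s=ese$, and separability of the left ideal $S^1s$ gives $e\in S^1s$. So $ts=e$ for some $t\in eSe$. In a finite monoid, one-sided inverses are two-sided, and hence $\phi(st)=\phi(e)$ in every finite quotient. Therefore $st=e$, and $s\,\gh\, e$.
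\end{proof}

The relation $\gd$ needs a separate argument.

\begin{theorem}
\label{thm:D}
A non-periodic variety $\V$ is locally $\gd$-separable if and only if it is admissible and contains none of $P^1\times R_2$, $Q^1\times L_2$, $P^1\times K_p$ and $Q^1\times K_p$, for any prime $p$.
\end{theorem}

\begin{proof}
($\Rightarrow$) This follows from Theorem~\ref{thm:adm}, Example~\ref{ex:D} and its dual.

($\Leftarrow$) Let $S\in\V$ be finitely generated. By Theorem~\ref{thm:np} it is $\gj$-separable, so it suffices to prove that $\gd=\gj$ in $S$.

\emph{Case 1: $P^1,Q^1\notin\V$.} Then $S$ is $\gr$- and $\gl$-separable. Suppose that $s\,\gj\, t$, and write $t=psq$ with $p,q\in S^1$. By stability, the relations $s\,\gl\, ps$ and $ps\,\gr\, t$ hold in every finite quotient. Hence they hold in $S$, and $s\,\gd\, t$.

\emph{Case 2: $P^1\in\V$.} Then $P\in\V$, so $Q\notin\V$ and $S$ is $\gl$-separable. Also $\V$ omits $R_2$ and all $K_p$, and it satisfies \eqref{eq:left} and \eqref{eq:unit}. We will show that $\gr\subseteq\gl$ in every finite $T\in\V$. It will follow that $\gj=\gl$ in every finite quotient of $S$, and hence that $\gj=\gl=\gd$ in $S$.

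Let $s'=st$ and $s=s't'$ in $T$. Let $e$ be the idempotent power of $tt'$, and put $g=et$. Then $s=se$, $s'=sg$ and $g\,\gr\, e$. As $g$ is regular, $g\,\gl\, f$ for some idempotent $f$. By \eqref{eq:left} we have $g=gf=fgf$, and so $g\,\gh\, f$ by stability. The idempotents $e$ and $f$ are now $\gr$-related, and $R_2\notin\V$ forces $e=f$. Thus $g$ lies in the maximal subgroup with identity $e$.

By \eqref{eq:left} again, $s=se=ese$. Identity \eqref{eq:unit} gives $g^{m+1}sg^m=g^msg^{m+1}$. Multiplying on both sides by the group inverse of $g^m$, we get $gs=sg=s'$. So $s'\leq_\gl s$, and by symmetry $s\,\gl\, s'$.

\emph{Case 3: $Q^1\in\V$.} This is dual to Case~2.
\end{proof}

\begin{example}
The conditions above really do differ. The variety defined by $xyx=yx^2$ omits $Q$, and in it every word is a product of powers of distinct letters. So it is admissible. It contains $P^1$ and $R_2$. Hence it is locally $\gl$- and $\gj$-separable, but neither locally $\gr$-separable nor locally $\gd$-separable.

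Its subvariety generated by $P^1\times\Z$ satisfies $x^2y^2=y^2x^2$ and $x^2yx=xyx^2$, and so omits $R_2$ and all $K_p$. This subvariety is locally $\gd$-separable, but still not locally $\gr$-separable.

The variety defined by $xyz=yxz$ is admissible and contains $P$, but not $P^1$ or $Q$. It is locally separable for all of Green's relations, but not for arbitrary right ideals.
\end{example}

\section{Periodic Varieties}
\label{sec7}

In the periodic case the role of $\Z$ is taken over by infinite groups of finite exponent. For a $\gj$-class $J$ of $S$, let $S_J$ be the set of elements lying $\gj$-above or in $J$.

\begin{lemma}
\label{lem:per}
Let $\V$ be an admissible periodic variety, and let $S\in\V$ be finitely generated.
\begin{enumerate}
\item[\textup{(i)}] For every regular $\gj$-class $J$, the set $S_J$ is a finitely generated subsemigroup, and $J$ is a completely simple ideal of $S_J$. There are only finitely many regular $\gj$-classes.
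\item[\textup{(ii)}] If all subgroups of $S$ are locally finite, then $S$ is finite.
\item[\textup{(iii)}] If $\V$ contains no $G_r$ with $G$ an infinite finitely generated group, then every regular $\gj$-class of $S$ has finitely many $\gl$-classes.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $a\in J$ lies in no subgroup, and choose idempotents $e\,\gr\, a$ and $f\,\gl\, a$. In the completely $0$-simple principal factor of $J$ we have $ea=af=a$ and $a^2=ae=fa=0$. So $\{e,a,0\}\cong P$ and $\{f,a,0\}\cong Q$, contrary to admissibility. Hence $J$ is a union of groups, and so is a completely simple subsemigroup.

Let $s,t\in S_J$, and write an idempotent $e\in J$ as $e=psq=p'tq'$. Then $eps$ and $tq'e$ lie in $J$. So does their product, and hence $st\in S_J$. Thus $S_J$ is a subsemigroup, and $J$ is an ideal in it. Since $S\setminus S_J$ is empty or an ideal, $S_J$ is generated by those generators of $S$ that it contains. This subset of the generators determines $J$, so there are finitely many regular $\gj$-classes.

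(ii) List the regular $\gj$-classes as $J_1,\dots,J_r$, in such a way that $J_i<J_j$ implies $i<j$. Let $I_k$ be the set of $s\in S$ such that every regular $\gj$-class below or containing $s$ is among $J_1,\dots,J_k$. Then
\[
\emptyset=I_0\subseteq I_0\cup J_1\subseteq I_1\subseteq I_1\cup J_2\subseteq\dots\subseteq I_r=S
\]
is a chain of ideals. Its factors are nil semigroups from $\V$ and the semigroups $J_k$, possibly with a zero adjoined. Each $J_k$ is a rectangular band of locally finite groups, so it is locally finite by Theorem~\ref{thm:brown}. The same theorem shows that an ideal extension of one locally finite semigroup by another is locally finite. Hence $S$ is finite.

(iii) Suppose that $\Lambda=J/\gl$ is infinite. The semigroup $S_J$ acts on $\Lambda$ on the right. Let $T\in\V$ be the resulting finitely generated semigroup of transformations. The elements of an $\gl$-class $\lambda$ of $J$ act as the constant map $c_\lambda$ with value $\lambda$, and so $T$ is infinite. By (ii), $T$ contains an infinite finitely generated group $G$.

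If $f$ is the identity of $G$, then $G$ acts faithfully on $\Lambda_0=\Lambda f$. In the direct power $T^{\Lambda_0}$, consider the diagonal copy of $G$ and the distinct elements
\[
r_g=(c_{\lambda g})_{\lambda\in\Lambda_0}\qquad(g\in G).
\]
Together they form a copy of $G_r$, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:finR}
Let $\V$ be an admissible periodic variety with $C,P\notin\V$, and let $S\in\V$.
\begin{enumerate}
\item[\textup{(i)}] For every idempotent $e\in S$, each element of $eS$ lies in a subgroup.
\item[\textup{(ii)}] If $\V$ contains no $G_l$ with $G$ an infinite finitely generated group, and $S$ is finitely generated, then $S$ has finitely many $\gr$-classes.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $a\in eS$ lies in no subgroup, so that $a\neq a^k$ for all $k\geq2$. Since $ea=a$, the subsemigroup $T$ generated by $e$ and $a$ consists of $e$ and the elements $a^k$ and $a^ke$ with $k\geq1$. None of the latter equals $e$, since otherwise $a=ea=a^{k+1}$.

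The set $I=\{a^k,a^ke:k\geq2\}$ is an ideal of $T$. It does not contain $a$, because $a=a^ke$ would give $ae=a$ and hence $a=a^k$. If $ae=a$, then $T/I\cong C$. Otherwise $I\cup\{ae\}$ is an ideal of $T$ with Rees quotient $P$. Both possibilities are excluded.

(ii) By Lemma~\ref{lem:long} there is $N$ such that each of the finitely many words $w$ of length $N$ can be written as $w=u_we_wv_w$, with $e_w$ idempotent and $u_w,v_w\in S^1$. So, apart from finitely many exceptions, every element of $S$ lies in some $u_we_wS$. By (i) it then has the form $u_wt$ with $t$ regular.

By Lemma~\ref{lem:per}(i) and the dual of Lemma~\ref{lem:per}(iii), the regular elements lie in finitely many $\gr$-classes. As $\gr$ is a left congruence, the result follows.
\end{proof}

We turn to the obstructions. Parts (iii) and (iv) below follow the idea of \cite[Proposition 3.5]{GR}, with a group acting on the $\gr$-classes in a way that is not residually finite.

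\begin{proposition}
\label{prop:obs}
Let $\V$ be a periodic variety containing an infinite finitely generated group $G$.
\begin{enumerate}
\item[\textup{(i)}] If $C\in\V$, then $\V$ does not separate zero.
\item[\textup{(ii)}] If $P\times G_r\in\V$, then $\V$ does not separate zero.
\item[\textup{(iii)}] The finitely generated semigroup $P\times G$ has none of the properties in rows 5--8 of Table~\ref{table1}.
\item[\textup{(iv)}] The finitely generated semigroup $G_l$ has none of the properties in rows 4--8.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The groups in $\V$ form a group variety of finite exponent. Choose a finite set $X$ such that the free group $H$ of this variety on $X$ is infinite. Regard $H$ as a subgroup of the free group $H'$ of the same variety on $X\cup\{y,z\}$.

We claim that there are infinitely many double cosets $HyhzH$ with $h\in H$. Suppose that
\[
yhz=h_1yh'zh_2\qquad(h,h',h_1,h_2\in H).
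\]
By freeness, this equation remains true when $y$ and $z$ are replaced by arbitrary elements of $H$. Putting $z=(h')^{-1}$, we see that $y^{-1}h_1y$ does not depend on $y$, so $h_1$ is central in $H$. Putting $y=1$, we then see that $zh_2z^{-1}$ does not depend on $z$, so $h_2$ is central. Putting $y=z=1$ shows that $h$ and $h'$ lie in the same coset of the centre.

If there were finitely many double cosets, the centre would therefore have finite index in $H$. It would then be a finitely generated periodic abelian group, and $H$ would be finite. This proves the claim.

Let $S\leq C\times C\times H'$ be generated by $(1,1,x)$ for $x\in X$, together with $(a,1,y)$ and $(1,a,z)$. Let the $Y_i$ be the distinct sets $\{a\}\times\{a\}\times HyhzH$. Let $I$ consist of the elements of $S$ whose first or second coordinate is $0$. Multiplication on either side by $(1,1,x)$ preserves each $Y_i$, and multiplication by either of the other two generators sends $Y_i$ into $I$. Now apply Lemma~\ref{lem:collapse}.

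(ii) The semigroup $P\times G_r$ is generated by $(e,r_1)$, $(a,1)$, and the elements $(e,x)$ with $x$ in a finite generating set of $G$. Let $I=\{0\}\times G_r$, and take the singletons $\{(a,r_g)\}$ as the sets $Y_i$. Left multiplication by $(e,s)$ fixes each $(a,r_g)$, and all other products with $(a,r_g)$ lie in $I$. Again Lemma~\ref{lem:collapse} applies.

(iii), (iv) By Theorem~\ref{thm:zelmanov}, some $g\neq1$ in $G$ is trivial in every finite quotient of $G$. Consider the pair $(a,1)$ and $(a,g)=(e,g)(a,1)$ in $P\times G$, and the pair $l_1$ and $l_g=gl_1$ in $G_l$. In each case the two elements are not $\gr$-related, but every finite quotient identifies them. Hence so does every left congruence of finite index. This rules out rows 5--8. As $l_1$ is an idempotent, it also rules out row~4 for $G_l$.
\end{proof}

\begin{theorem}
\label{thm:per}
Let $\V$ be a periodic variety which is not locally finite. Then $\V$ is not locally residually finite. Moreover, with $G$ ranging over all infinite finitely generated groups, the following hold.
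\begin{enumerate}
\item[\textup{(i)}] Each property in rows 2 and 3 of Table~\ref{table1} holds locally if and only if $\V$ is admissible and omits $C$, $P\times G_r$ and $Q\times G_l$.
\item[\textup{(ii)}] Maximal subgroups are locally separable if and only if $\V$ is admissible and omits $C$, $G_r$ and $G_l$.
\item[\textup{(iii)}] Each property in rows 5, 6 and 7 holds locally if and only if $\V$ is admissible and omits $C$, $P$ and $G_l$. This happens precisely when every finitely generated member of $\V$ has finitely many $\gr$-classes.
\item[\textup{(iv)}] $\V$ is locally $\gh$-separable if and only if it is admissible and omits $C$, $P$, $Q$, $G_r$ and $G_l$.
\end{enumerate}
\end{theorem}

\begin{proof}
($\Rightarrow$) Suppose that $\V$ has one of the properties locally. Then it separates zero, and it is admissible by Theorem~\ref{thm:adm}. By Lemma~\ref{lem:per}(ii) it contains an infinite finitely generated group. This group is not residually finite, by Theorem~\ref{thm:zelmanov}, which proves the first assertion. The necessity of the remaining conditions is given by Proposition~\ref{prop:obs} and its dual.

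($\Leftarrow$) Let $S\in\V$ be finitely generated. Part (iii) follows from Lemmas~\ref{lem:finR}(ii) and~\ref{lem:basic}(i). Part (iv) follows from (iii) and its dual.

For (i), since $\gd=\gj$ in $S$, it suffices to show that all ideals are separable. If $P\in\V$, then $\V$ omits $Q$ and all $G_r$. So the left ideals of $S$ are separable by the dual of (iii). The case $Q\in\V$ is symmetric.

Suppose then that $P,Q\notin\V$, and let $I$ be the ideal generated by the idempotents of $S$. Let $e$ be an idempotent and let $p,q\in S^1$. By the dual of Lemma~\ref{lem:finR}(i), $pe$ lies in a subgroup, say with identity $f$. Then $peq\in fS$ lies in a subgroup by Lemma~\ref{lem:finR}(i). Thus all elements of $I$ are regular.

Let $U$ be an ideal and let $s\notin U$. If $s\notin I$, then the Rees quotient $S/(I\cup U)$ is finite by Lemma~\ref{lem:long}, and it separates $s$ from $U$. If $s\in I$, then its $\gj$-class $J$ is regular. By Lemma~\ref{lem:per}(i), the characteristic function of $S_J$ is a homomorphism to the multiplicative semigroup $\{0,1\}$. It sends $s$ to $1$ and $U$ to $0$. This proves (i).

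For (ii), let $e$ be an idempotent and let $s$ lie outside its $\gh$-class. By (i), $S$ is $\gj$-separable, so we may assume that $s$ lies in the $\gj$-class $J$ of $e$. By symmetry we may also assume that the $\gl$-classes $L_s$ and $L_e$ are different. By Lemma~\ref{lem:per}(iii), the set $J/\gl$ is finite.

As in \cite[Theorem 4.1]{GR}, let $S$ act on the right on $J/\gl\cup\{0\}$, with products that leave $J$ replaced by $0$. The transformations induced by $s$ and $e$ have images $\{L_s,0\}$ and $\{L_e,0\}$ respectively. These images differ, so $s$ and $e$ are not $\gl$-related in the resulting finite quotient.
\end{proof}

\begin{example}
Let $G$ be an infinite finitely generated group of finite exponent $n$; such groups exist by \cite{Adian}. The variety defined by $x=x^{n+1}$ is admissible and omits $C$, $P$ and $Q$, but it contains $G_r$ and $G_l$. So it has the properties in rows 2 and 3 locally, and none of the others.

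The variety generated by $P\times G$ satisfies $xy=x^{n+1}y$ and $x^ny^n=y^nx^n$. It is therefore admissible, and it omits $C$, $Q$, and the monoids $H_r$ and $H_l$ for every non-trivial group $H$. It is locally separable for $\gl$ and for maximal subgroups, but not for $\gr$.
\end{example}

\begin{remark}
\label{rem:last}
Two further predicates give no new classes of varieties.

First, all subgroups are separable in every finitely generated member of $\V$ if and only if $\V$ is locally finite, or admissible and non-periodic. Necessity follows as above, by considering the subgroup $\{0\}$ and the trivial subgroup of an infinite finitely generated group of finite exponent. For sufficiency in the non-periodic case, assume by symmetry that $Q\notin\V$. A subgroup $K$ with identity $e$ is the intersection of the left ideal $Se$ with the class of $e$ under the left congruence $\{(s,t):sK=tK\}$. So $K$ is separable by Corollary~\ref{cor:main}(i).

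Second, all subsemigroups, or just the monogenic ones, are separable in every finitely generated member of $\V$ if and only if $\V$ is locally finite. The same two trivial subgroups deal with the periodic case. In the non-periodic case, the positive integers form a subsemigroup of $\Z$ which is not separable.
\end{remark}

\end{document}
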